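\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\SSS}{\mathcal S}
\newcommand{\LL}{\mathcal L}
\newcommand{\tO}{\widetilde O}
\newcommand{\FF}{\mathbb F}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\lc}{lc}

\title{Beating the Square Root for Output-Sensitive Subset Sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Given $n$ nonnegative integers and a target $t$, let $s$ be the number of their subset sums that are at most $t$. Bellman's algorithm lists these sums in time $O(sn)$. The best known output-sensitive bounds are $\tO(s\sqrt n)$, due to Bringmann, Fischer and Nakos [SODA~'25], and $\tO(s^{4/3})$, due to Bringmann and Nakos [STOC~'20].

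We improve both bounds with one algorithm, which runs in time $\tO(n+s\cdot\min\{n^{1/3},s^{1/4}\})$. No dependence on $t$ is hidden. The improvement comes from a sparsification lemma for prefix-restricted sumsets: to compute $C=(A+B)\cap[0\ldots t]$, we can spend time $\tO(k|C|)$ and be left with only about $|C|/k$ elements of $A$ and of $B$.

We do not reach near-linear time, and we prove that it cannot be reached by covering all pairs $a+b\le t$ with sumsets, as the known algorithms do. For such coverings our bound $|C|\cdot|A|^{1/3}$ has the optimal exponent, and some instances require cost $|C|^{1+\Omega(1)}$. A polynomial lower bound was previously known only for coverings by intervals.
\end{abstract}

\section{Introduction}\label{sec:intro}
An instance of \emph{Subset Sum} consists of a multiset $X$ of $n$ nonnegative integers, called \emph{items}, and a \emph{target} $t$. We write $\SSS(X,t)$ for the set of integers in $[0\ldots t]$ that are the sum of a sub-multiset of $X$. The textbook dynamic program of Bellman~\cite{Bellman57} decides whether $t\in\SSS(X,t)$ by listing the whole set, in time $O(|\SSS(X,t)|\cdot n)$. Listing takes time at least $|\SSS(X,t)|$, so it is natural to ask how much of the factor $n$ is needed.

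Bringmann, Fischer and Nakos~\cite{BFN25} lowered this factor to roughly $\sqrt n$. They asked for a further improvement, naming $n^{1/3}$ as an example and near-linear time as the final goal. The first of these is the starting point of this paper:
\begin{quote}
\centering
\emph{Can the subset sums be listed in time $\tO(|\SSS(X,t)|\cdot n^{1/3})$?}
\end{quote}

\subsection{State of the Art}
Write $s=|\SSS(X,t)|$. In terms of the target, Koiliaris and Xu~\cite{KX19} achieved time $\tO(t\sqrt n)$ and Bringmann~\cite{Bringmann17} achieved time $\tO(n+t)$. For a single target and items of size at most $\Delta$, Jin and Mao~\cite{JM26} recently obtained time $O(n+\Delta^{1+o(1)})$; see also~\cite{CMZ26}. These bounds are not output-sensitive, since $s$ can be far smaller than $t$ and $\Delta$.

Two output-sensitive bounds are known. Bringmann and Nakos~\cite{BN20} gave the bound $\tO(s^{4/3})$, and Bringmann, Fischer and Nakos~\cite{BFN25} gave the bound $\tO(s\sqrt n)$. Later work widened their scope but kept the exponents. Fischer~\cite{Fischer25} extended the first to real inputs, and Chan~\cite{Chan26} derandomized both at the price of a factor $\polylog(t)$. Vaughn~\cite{Vaughn26} simplified the analysis and extended the second to every fixed dimension.

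All of these algorithms spend most of their time on \emph{prefix-restricted sumsets}: given $A,B\subseteq[0\ldots t]$, compute $C=(A+B)\cap[0\ldots t]$. Apart from reading the input, the known bounds for this problem are $\tO(\sqrt{|A||B||C|})$ and $\tO(|C|^{4/3})$~\cite{BN20}. Both are obtained by covering the pairs $(a,b)$ satisfying $a+b\le t$ with products $A'\times B'$ and computing each sumset $A'+B'$ in full. If $A'$ and $B'$ must be intervals in the sorted order, this can cost $\Omega(|C|^{1.047})$~\cite{BN20}. Whether arbitrary subsets allow near-linear cost was left open there.

\subsection{Our Contribution}
We answer the question above, and we improve the exponent $4/3$ at the same time.

\begin{theorem}[Subset Sum]\label{thm:main}
There is a randomized algorithm that, given a multiset $X$ of $n$ nonnegative integers and a target $t$, computes $\SSS(X,t)$ with high probability in time
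\[
\tO\big(n+s\cdot\min\{n^{1/3},\,s^{1/4}\}\big),\qquad\text{where } s=|\SSS(X,t)|.
\]
\end{theorem}

As in~\cite{BFN25}, the hidden factors are polylogarithmic in $n$ and $s$ only. We use the reduction to prefix-restricted sumsets from that paper. Our contribution is a faster algorithm for the latter problem.

\begin{theorem}[Prefix-Restricted Sumsets]\label{thm:prefix}
Given $A,B\subseteq[0\ldots t]$, a Las Vegas algorithm computes $C=(A+B)\cap[0\ldots t]$ in expected time
\[
\tO\big(|A|+|B|+|C|\cdot\min\{|A|^{1/3},\,|B|^{1/3},\,|C|^{1/4}\}\big).
\]
A deterministic algorithm achieves the same bound up to a factor $\polylog(t)$.
\end{theorem}

The proof compares translates of $B$ inside $C$. If they are mostly disjoint, then $B$ is small. If they overlap, then many elements of $B$ are shifted copies of smaller elements, and this bounds even those sums that overshoot $t$.

\subsection{Extensions}
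\paragraph{Extension 1: Unbounded Subset Sum}
Let $\SSS^*(X,t)$ be the set of sums in $[0\ldots t]$ that can be formed when items may be repeated. Here we obtain a deterministic algorithm, which improves the factor $\sqrt n$ of~\cite{BFN25} in the same way.

\begin{theorem}[Unbounded Subset Sum]\label{thm:unbounded}
The set $\SSS^*(X,t)$ can be computed deterministically in time $(n+s\cdot\min\{n^{1/3},s^{1/4}\})\polylog(n+t)$, where $s=|\SSS^*(X,t)|$.
\end{theorem}

\paragraph{Extension 2: Limits of Coverings}
The bound one would most like to have is $\tO(n+s)$, as asked in~\cite{BN20,BFN25}. We do not achieve it, and it remains open for general algorithms. We do rule out the approach that all known algorithms share.

Following~\cite{BN20}, a \emph{covering} of $(A,B,t)$ is a family of pairs $(A',B')$ with $A'\subseteq A$ and $B'\subseteq B$ such that every $(a,b)\in A\times B$ with $a+b\le t$ lies in some $A'\times B'$. Its \emph{cost} is $\sum|A'+B'|$. The algorithm of Theorem~\ref{thm:prefix} computes a covering whose cost is within its time bound. Its sets need not be intervals, so the lower bound of~\cite{BN20} does not apply to it. The next theorem applies to all coverings.

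\begin{theorem}[Covering Lower Bounds]\label{thm:lower}
Write $C=(A+B)\cap[0\ldots t]$.
\begin{enumerate}
\item[(a)] For every $\epsilon>0$ there are instances with $|A|$ arbitrarily large and $\log t\le\polylog|A|$ in which every covering costs at least $|C|\cdot|A|^{1/3-\epsilon}$.
\item[(b)] There are a constant $c>0$ and instances with $|C|$ arbitrarily large and $t\le\poly(|C|)$ in which every covering costs at least $|C|^{1+c}$.
\end{enumerate}
\end{theorem}

Thus the exponent $1/3$ in Theorem~\ref{thm:prefix} is optimal for coverings, and coverings cannot achieve cost $|C|^{1+o(1)}$. We do not claim that the exponent $1/4$ is optimal, or that $1/3$ is optimal for Subset Sum itself.

\subsection{Outline}
Section~\ref{sec:prelim} lists the tools we use, and Section~\ref{sec:overview} explains the main idea informally. We prove Theorem~\ref{thm:prefix} in Section~\ref{sec:prefix} and derive Theorem~\ref{thm:main} in Section~\ref{sec:subsetsum}. Sections~\ref{sec:unbounded} and~\ref{sec:lower} treat the two extensions.

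\section{Preliminaries}\label{sec:prelim}
The set $[x\ldots y]$ consists of the integers between $x$ and $y$. Logarithms are binary, and $\tO(T)$ means $O(T\polylog T)$. We use a word RAM with word size $\Theta(\log(n+t))$, on which the leading bit of a word can be found in constant time~\cite{FW93}.

\paragraph{Sumsets}
We write $A+B=\{a+b:a\in A,\,b\in B\}$ and use three known facts.

\begin{lemma}[{\cite[Lemma~5.3]{TV06}}]\label{lem:cd}
Nonempty finite sets $A_1,\dots,A_K\subseteq\mathbb Z$ satisfy $\sum_i(|A_i|-1)\le|A_1+\dots+A_K|-1$.
\end{lemma}

\begin{lemma}[Sub-Multiplicativity~\cite{GMR10}]\label{lem:gmr}
Let $K\ge2$ and let $A_1,\dots,A_K\subseteq\mathbb Z$ be nonempty and finite. If the sumset of any $K-1$ of them has size at most $s$, then $|A_1+\dots+A_K|\le s^{K/(K-1)}$.
\end{lemma}

\begin{lemma}[Sumset Computation~\cite{BFN22,JX24}]\label{lem:conv}
For nonempty $A,B\subseteq[0\ldots t]$, the set $A+B$ can be computed by a Las Vegas algorithm in expected time $\tO(|A+B|)$, and deterministically in time $|A+B|\polylog(t)$.
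\end{lemma}

\paragraph{Randomization}
\emph{With high probability} means with probability at least $1-n^{-c}$, for any constant $c$ fixed in advance. To \emph{interleave} $q$ algorithms is to run them in round-robin order until one finishes. The expected time is $O(q)$ times the smallest of their expected times.

\section{Overview for Subset Sum}\label{sec:overview}
This section is informal, and the proofs do not rely on it.

\paragraph{The Bottleneck}
The algorithm of~\cite{BFN25} handles small items recursively and adds large items in polylogarithmically many batches. Adding a batch $A$ to the current set $B$ of sums is a prefix-restricted sumset computation with $|A|\le n+1$ and with output $C\subseteq\SSS(X,t)$. So let $s=|C|$, and note that $|B|\le s$.

\paragraph{Near and Far Pairs}
Suppose that $A$ is spread evenly over $k$ intervals of length $w$. The pairs with $a+b\le t-w$ are easy: they are covered by $O(k)$ sumsets that lie inside $C$, at total cost $O(ks)$. Each $b$ is left with about $|A|/k$ \emph{near} partners $a$, for which $a+b$ is within $O(w)$ of $t$. The sumsets containing these pairs overshoot $t$, and we have no obvious bound on their size. Trying all near pairs costs $|A||B|/k$, and balancing gives the known bound $s\sqrt{|A|}$.

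\paragraph{Comparing Translates}
Choose about $k$ \emph{anchors} in the lower half of $A$, at mutual distance more than $w$. Let $U$ be the set of elements of $B$ whose near partners lie in the upper half. Then $U+r\subseteq C$ for every anchor $r$. If these translates are mostly disjoint, then $|U|=O(s/k)$, and trying all near pairs becomes cheaper by a factor $k$.

Otherwise there is an anchor $r$ such that half of the elements $b\in U$ satisfy $b+r=b'+r'$ for some $b'\in U$ and some anchor $r'>r$. Put $\delta=r'-r$. If $a+b$ overshoots $t$ by at most $w$, then
\[
a+b-\delta=a+b'\in C,
\]
and this element lies in a window of length $O(w)$ around $t-\delta$. There are up to $k$ shifts $\delta$, but they are $w$-separated, so their windows barely overlap. Hence each interval of $A$ forms only $O(s)$ near sums with these elements $b$. We process them at cost $O(ks)$, remove them from $U$, and repeat. Ordering translates and counting only their new elements is a familiar step from proofs of the Pl\"unnecke--Ruzsa inequality; see Petridis~\cite{Petridis12}.

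We end up with $|B|\lesssim s/k$, and by symmetry with $|A|\lesssim s/k$. The total time is about $ks+\min\{|A|,s/k\}\cdot s/k^2$, which gives both exponents.

\paragraph{Uneven Inputs}
In general, different parts of $A$ need different widths $w$, and there can be $\log t$ of them. Paying $ks$ for each width would put a factor $\log t$ into Theorem~\ref{thm:main}. We avoid it by two charging arguments, Lemmas~\ref{lem:light} and~\ref{lem:jobs}, which show that the different widths can share one budget.

\section{Prefix-Restricted Sumsets}\label{sec:prefix}
Fix $A,B\subseteq[0\ldots t]$, and let $C=(A+B)\cap[0\ldots t]$ and $s=|C|$. The \emph{slack} of a pair $(a,b)$ is $t-a-b$, and the pair is \emph{feasible} if its slack is nonnegative. We sort both sets and delete the elements that occur in no feasible pair. We may then assume $1\le|A|,|B|\le s$. Put $\lambda=\lceil\log(|A||B|)\rceil+2$, so that $\log s+2\le\lambda=O(\log 2s)$. In this section $\tO$ may hide factors $\poly(\lambda)$.

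The algorithm \emph{covers} a pair $(a,b)$ when it computes some $A'+B'$ with $a\in A'\subseteq A$ and $b\in B'\subseteq B$. It does so by Lemma~\ref{lem:conv}, or directly for a single pair, and it skips products with an empty side. Every computed sum that is at most $t$ goes to the output. It therefore suffices to cover all feasible pairs.

\begin{lemma}[Sparsification]\label{lem:sparsify}
Let $k\ge16$ be a power of two. In expected time $\tO(ks)$ we can find a set $B^\circ\subseteq B$ of size $O(\lambda^3s/k)$ and cover every feasible pair $(a,b)$ with $b\notin B^\circ$.
\end{lemma}

The proof occupies the next four subsections. We first cover the pairs involving the $k$ smallest elements of $A$ directly, in time $O(ks)$. If $|A|\le k$ we are done, so assume $|A|>k$.

\subsection{Groups and Anchors}
A \emph{scale} is a number $2^e$ with $e\in\mathbb Z$. For a scale $x$, an \emph{$x$-cell} is an interval $[ix,(i+1)x)$ with $i\in\mathbb Z$. Let $N_x(Y)$ be the number of $x$-cells that meet $Y$. Then $N_{2x}(Y)\le N_x(Y)\le2N_{2x}(Y)$.

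A \emph{run} is a set of consecutive elements of $A$. For a nonempty run $Y$, the number $N_x(Y)-1$ counts the neighbors $a<a'$ in $Y$ that lie in different $x$-cells. This happens exactly when the bitwise XOR of $a$ and $a'$ is at least $x$. After sorting these XORs, we can therefore find the scale at which $N_x(Y)$ crosses any given value. We can also list the cells meeting $Y$ in time $\tO(N_x(Y))$ by binary search.

Number the elements of $A$ in increasing order, starting from $0$. A \emph{block} is a run of $2^h$ elements whose first index is divisible by $2^h$, for some $h\ge0$. Each element lies in at most $\lambda$ blocks, and each prefix of $A$ is a union of at most $\lambda$ blocks.

For a block $Q$ with $|Q|\ge k$, let $w(Q)\ge1$ be the largest scale with $N_{w(Q)}(Q)\ge k$. For every $a\in A$ other than the $k$ smallest, let
\[
w(a)=\max\{w(Q): Q\text{ is a block},\ |Q|\ge k,\ \max Q<a\}.
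\]
This is nondecreasing in $a$. The nonempty runs $A_w=\{a:w(a)=w\}$ are the \emph{groups}, and sums over $w$ range over groups. For each group fix a block $Q_w$ with $w(Q_w)=w$ and $\max Q_w<\min A_w$. Distinct groups get distinct blocks. Let $P_x$ be the prefix of $A$ formed by the $k$ smallest elements and all groups with $w\le x$.

\begin{lemma}[Few Cells]\label{lem:cells}
For every scale $x$ we have $N_x(P_x)\le3\lambda k$ and
\[
\sum_{w\le x}\big((N_x(A_w)-1)+(N_x(Q_w)-1)\big)\le6\lambda^2k.
\]
\end{lemma}
\begin{proof}
The first bound is clear if $|P_x|=k$. Otherwise let $a=\max P_x$, so that $w(a)\le x$. The set $P_x\setminus\{a\}$ is a union of at most $\lambda$ blocks $Q$. Each has $|Q|<k$ or $w(Q)\le x$. In the latter case $N_x(Q)\le2N_{2w(Q)}(Q)<2k$. Hence $N_x(P_x)\le2\lambda k+1$.

For the second bound, note that $A_w$ and $Q_w$ are runs inside $P_x$ whenever $w\le x$. A pair of neighbors lies in at most one group and at most $\lambda$ blocks. So the sum is at most $(\lambda+1)N_x(P_x)$.
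\end{proof}

Among the first $k$ $w$-cells that meet $Q_w$, take every second one and pick one element of $Q_w$ from it. This gives a set $R_w$ of $k/2$ \emph{anchors}. Any two of them differ by more than $w$, and all are smaller than $\min A_w$. All objects defined so far can be computed in time $\tO(|A|)$.

Let $L$ be the smallest power of two with $L\ge16(\lambda+1)$. A feasible pair $(a,b)$ with $a\in A_w$ is \emph{near} if its slack is less than $w/L$, and \emph{far} otherwise.

\subsection{Far Pairs}
\begin{lemma}[Far Pairs]\label{lem:far}
All far pairs can be covered in expected time $\tO(ks)$.
\end{lemma}
\begin{proof}
Let $y\ge1$ be a scale. A far pair $(a,b)$ with slack in $[y,2y)$ has $w(a)/L\le y$, because $w(a)/L$ is a scale. So $a\in P_{Ly}$. For each $(y/2)$-cell $I=[p,p+y/2)$ that meets $P_{Ly}$, compute
\[
(P_{Ly}\cap I)+\{b\in B:\ p+y\le t-b<p+5y/2\}.
\]
This covers all far pairs with slack in $[y,2y)$. By Lemma~\ref{lem:cells} there are at most $6L\lambda k$ such cells. Each of these sumsets lies in $C\cap(t-5y/2,\,t-y/2)$, and an element of $C$ lies in this window for at most three scales $y$. So the total size of the sumsets, over all $y$, is $\tO(ks)$.

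Each scale that we try also costs $\tO(k)$ time for binary searches. A positive slack is a distance between two of the at most $2s$ points of $A\cup(t-B)$. It thus lies in $[g,2^\lambda g]$ for some gap $g$ between neighboring points. Hence it suffices to try $O(\lambda s)$ scales, which we can list in advance.
\end{proof}

\subsection{Comparing Translates}
Let $B_w$ be the set of all $b$ that form a near pair with some element of $A_w$. We can list it in time $\tO(|A_w|+|B_w|)$. Since the anchors are smaller than $\min A_w$, we have $B_w+R_w\subseteq C$.

We first show that different groups mostly use different parts of $C$. The argument is a heavy--light decomposition~\cite{ST83} and appears only in the analysis. Let $\bar w>w$ be the smallest scale with $N_{\bar w}(Q_w)\le k/16$. For $c\in C$, let $\nu_c(x)$ be the number of elements of $C$ in the $x$-cell of $c$. Define
\[
C_w=\{c\in C:\ \nu_c(w)\le\nu_c(\bar w)/2\}.
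\]

\begin{lemma}[Light Sums]\label{lem:light}
We have $\sum_w|C_w|\le96\lambda^3s$. Moreover, for every $b\in B_w$, at least three quarters of the anchors $r\in R_w$ satisfy $b+r\in C_w$.
\end{lemma}
\begin{proof}
If $w\le x<\bar w$, then $N_x(Q_w)-1\ge k/16$. By Lemma~\ref{lem:cells}, a fixed scale $x$ satisfies $w\le x<\bar w$ for at most $96\lambda^2$ groups. Therefore, for each $c\in C$,
\[
|\{w:c\in C_w\}|\le\sum_w\log\frac{\nu_c(\bar w)}{\nu_c(w)}\le96\lambda^2\sum_{x}\log\frac{\nu_c(2x)}{\nu_c(x)}\le96\lambda^2\log s.
\]
This proves the first claim.

The $k/2$ points of $b+R_w$ lie in distinct $w$-cells, and they meet at most $2\cdot k/16$ cells of length $\bar w$. Within a $\bar w$-cell, at most one $w$-cell holds more than half of its elements of $C$. So at most $k/8$ of the points lie outside $C_w$.
\end{proof}

Each sum arises at most once per anchor, so the second claim gives $|B_w|\le2|C_w|$. In particular $\sum_w|B_w|=\tO(s)$.

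We now shrink each $B_w$ in \emph{rounds}, starting from $U=B_w$. Call $(b,r)\in U\times R_w$ \emph{redundant} if $b+r=b'+r'$ for some $(b',r')\in U\times R_w$ with $r'>r$. A round works as follows.
\begin{enumerate}
\item Sort $U\times R_w$ by sum. For every redundant pair, record one such $r'$.
\item Stop if $U$ is empty, or if every anchor occurs in fewer than $|U|/2$ redundant pairs.
\item Otherwise fix an anchor $r$ that occurs in at least $|U|/2$ redundant pairs $(b,r)$. Remove these elements $b$ from $U$, and partition them by their \emph{shift} $\delta=r'-r$. Each nonempty part $S$ forms a \emph{job} $(w,\delta,S)$.
\end{enumerate}
At most $\lambda$ rounds create jobs for each group, and all rounds together take time $\tO(k\sum_w|B_w|)=\tO(ks)$. The jobs have three properties:
\begin{enumerate}
\item[(J1)] $S\subseteq B_w$ and $S-\delta\subseteq B$.
\item[(J2)] $\delta>w$, and $\delta$ is the distance between two elements of $Q_w$.
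\item[(J3)] The shifts of two jobs from the same round differ by more than $w$.
\end{enumerate}
Let $U_w$ be the final set $U$, and put $B^\circ=\bigcup_wU_w$.

\begin{lemma}[Few Survivors]\label{lem:survivors}
We have $|B^\circ|=O(\lambda^3s/k)$.
\end{lemma}
\begin{proof}
At least half of the pairs in $U_w\times R_w$ are not redundant. By Lemma~\ref{lem:light}, at least three quarters have their sum in $C_w$. So at least a quarter have both properties, and their sums are distinct. This gives $|U_w|\le8|C_w|/k$. Now sum over $w$.
\end{proof}

\subsection{Processing the Jobs}
It remains to cover the near pairs in $A_w\times S$ for every job $(w,\delta,S)$. To \emph{process the job at scale} $y\ge w/L$, we compute
\begin{equation}\label{eq:job}
(A_w\cap I)+\{b\in S:\ p\le t-b<p+2y\}
\end{equation}
for each $y$-cell $I=[p,p+y)$ that meets $A_w$. This covers the required pairs, whatever $y$ is.

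Write $\mu(z,\rho)=|C\cap[z-\rho,z+\rho]|$, and call $z=t-\delta$ the \emph{center} of the job. Every sum $a+b$ in~\eqref{eq:job} lies in $(t-2y,t+y)$. If $y\le\delta$, then by (J1) the number $a+(b-\delta)$ belongs to $C$, and it lies within $2y$ of $z$. So each sumset~\eqref{eq:job} has size at most $\mu(z,2y)$. The job contains a near pair, and shifting that pair in the same way shows $\mu(z,w/L)\ge1$. Hence, for $w/L\le y\le\delta$, processing takes expected time $\tO(\operatorname{cost}(y))$, where
\[
\operatorname{cost}(y)=N_y(A_w)\cdot\mu(z,2y).
\]

\begin{lemma}[Cheap Scales]\label{lem:jobs}
One can choose a scale $y\in[w/L,\delta]$ for each job so that the total cost of all jobs is $\tO(ks)$.
\end{lemma}
\begin{proof}
For $0\le h<\lambda$, an \emph{$h$-mark} is an element of $C$ whose rank, counted from $1$, is divisible by $2^h$. There are at most $s/2^h$ of them. We assign every job to a pair $(h,c)$, where $c$ is an $h$-mark. We then show that the jobs assigned to one pair cost $\tO(k2^h)$ in total, which proves the lemma.

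\emph{The assignment.} Consider a job with center $z$. Put $u=4w/L$, so that $(\lambda+1)u\le w/4$. We have $1\le\mu(z,u)$ and $\mu(z,(\lambda+1)u)<2^\lambda$. So some $j\in[1\ldots\lambda]$ satisfies $\mu(z,(j+1)u)\le2\mu(z,ju)$. Choose $h$ with $2^h\le\mu(z,ju)<2^{h+1}$. There is an $h$-mark $c$ within distance $ju$ of $z$, and we assign the job to $(h,c)$. Then
\begin{equation}\label{eq:mark}
|c-z|\le w/4,\qquad\mu(z,u)<2^{h+1},\qquad\mu(c,u)<2^{h+2}.
\end{equation}
By (J3), at most one job per round is assigned to $(h,c)$. So each group contributes at most $\lambda$ jobs to this pair.

Let $x$ be the largest scale with $\mu(c,x)<2^{h+2}$ and $x\le(t-c)/2$. It depends only on $(h,c)$. For a job assigned to $(h,c)$, property (J2) and~\eqref{eq:mark} give $3\delta/4\le t-c\le5\delta/4$. Thus the scale $u$ meets both conditions, and
\begin{equation}\label{eq:x}
4w/L\le x<\delta.
\end{equation}

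\emph{Jobs with $w\ge x$.} Choose $y=w/L$. By Lemma~\ref{lem:cells} and~\eqref{eq:mark}, the job costs at most $3L\lambda k\cdot2^{h+1}$. By~\eqref{eq:x} we have $x\le w\le Lx/4$, which holds for at most $\log L$ groups. The total is $\tO(k2^h)$.

\emph{Jobs with $w<x$.} Choose $y=x/4$, which lies in $[w/L,\delta]$. Since $2y+|c-z|\le x$, we have $\mu(z,2y)\le\mu(c,x)<2^{h+2}$. By (J2) and~\eqref{eq:x}, the block $Q_w$ has two elements at distance more than $x$. So $N_x(Q_w)\ge2$, and
\[
N_y(A_w)\le4N_x(A_w)\le4\big((N_x(A_w)-1)+(N_x(Q_w)-1)\big).
\]
By Lemma~\ref{lem:cells}, the right-hand side sums to at most $24\lambda^2k$ over all groups with $w<x$. The total is again $\tO(k2^h)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sparsify}]
The algorithm does not know the scales chosen in Lemma~\ref{lem:jobs}. For each group and each $i\in[0\ldots\lambda]$, it computes the smallest scale $y_i\ge w/L$ with $N_{y_i}(A_w)\le2^i$. For each job it interleaves the processing at scales $y_0,\dots,y_\lambda$. If $y$ is the scale from Lemma~\ref{lem:jobs} and $i=\lceil\log N_y(A_w)\rceil$, then $y_i\le y$ and $\operatorname{cost}(y_i)\le2\operatorname{cost}(y)$. So all jobs together take expected time $\tO(ks)$.

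Let $(a,b)$ be feasible, with $a\in A_w$ and $b\notin B^\circ$. If the pair is far, it is covered by Lemma~\ref{lem:far}. If it is near, then $b\in B_w\setminus U_w$, so $b$ belongs to a job of this group and the pair is covered there. Lemma~\ref{lem:survivors} bounds the size of $B^\circ$.
\end{proof}

\subsection{The Full Algorithm}
We finish with the simple algorithm of Bringmann and Nakos, in the following form.

\begin{lemma}[\cite{BN20}]\label{lem:base}
For any integer $k\ge1$, all feasible pairs can be covered in expected time $\tO(ks+|A||B|/k)$.
\end{lemma}
\begin{proof}
Split $A$ into at most $k$ runs $A_1<A_2<\cdots$ of size at most $\lceil|A|/k\rceil$. Let $B_i$ contain those $b$ for which $i$ is the last index with $\min A_i+b\le t$. Compute $(A_1\cup\dots\cup A_{i-1})+B_i$, which is a subset of $C$, and cover $A_i\times B_i$ pair by pair.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prefix}]
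Assume $|A|\le|B|$, and let $k\ge16$ be a power of two. Apply Lemma~\ref{lem:sparsify} to obtain $B^\circ$. Apply it again to $A$ and $B^\circ$, with the roles of the two sets exchanged, to obtain $A^\circ\subseteq A$. Cover the feasible pairs of $A^\circ\times B^\circ$ by Lemma~\ref{lem:base}. The outputs of these subinstances are subsets of $C$, so the expected time is
\[
\tO\Big(ks+\frac{|A^\circ||B^\circ|}{k}\Big)=\tO\Big(ks+\min\Big\{|A|,\frac sk\Big\}\cdot\frac{s}{k^2}\Big).
\]
For $k=\Theta(\min\{|A|^{1/3},s^{1/4}\})$ this is $\tO(ks)$. As $s$ is unknown, we interleave all powers of two $k$ between $16$ and $16|A|$. Randomness enters only through Lemma~\ref{lem:conv}, so the deterministic bound follows as well.
\end{proof}

\section{Subset Sum}\label{sec:subsetsum}
Algorithm~\ref{alg:sums} is the reduction of Bringmann, Fischer and Nakos~\cite{BFN25}, which builds on Bringmann's color coding~\cite{Bringmann17}. It is not stated there for a general subroutine, so we give the analysis. Our accounting and our use of time budgets are close to Vaughn's~\cite{Vaughn26}. The algorithm has a parameter $K\ge4$ and starts at depth $\ell=0$. In a random partition, each item chooses its part uniformly and independently.

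\begin{algorithm}[t]
\caption{Subset Sum via prefix-restricted sumsets}\label{alg:sums}
\begin{algorithmic}[1]
\Procedure{Sums}{$X,t,\ell$}
\State Discard the items outside $[1\ldots t]$
\If{$|X|\le1$} \Return $\{0\}\cup X$ \EndIf
\If{$\ell=K$} \Return $\{0\}$ \EndIf
\State Call an item \emph{small} if it is at most $t/K^5$, and \emph{large} otherwise
\State Randomly partition the small items into $X_1,\dots,X_K$
\State $Z_i\gets\textsc{Sums}(X_i,\lfloor t/(K-1)\rfloor,\ell+1)$ for $i=1,\dots,K$
\State $Z\gets(Z_1+\dots+Z_K)\cap[0\ldots t]$, using Lemma~\ref{lem:conv}
\For{$j=1,\dots,K$}
\State Randomly partition the large items into $K^{10}$ classes, and set $Z'_j\gets Z$
\For{each class $Y$}
\State $Z'_j\gets(Z'_j+(Y\cup\{0\}))\cap[0\ldots t]$, using Theorem~\ref{thm:prefix}
\EndFor
\EndFor
\State \Return $Z'_1\cup\dots\cup Z'_K$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Correctness]\label{lem:correct}
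Algorithm~\ref{alg:sums} returns a subset of $\SSS(X,t)$. It misses any fixed element of $\SSS(X,t)$ with probability at most $3Kn^22^{-K}$.
\end{lemma}
\begin{proof}
The first claim holds because the parts and classes are disjoint. For the second, fix a sub-multiset $W$ of positive items with sum at most $t$. Say that a call is \emph{valid} if the items of $W$ handed to it sum to at most its target. The root is valid. Consider a valid call with target $\tau$ that recurses.

The small items of $W$ in this call have squares summing to at most $\tau^2/K^5$. The expected sum of those placed in $X_i$ is at most $\tau/K$, and $\tau/(K-1)\ge\tau/K+\tau/K^2$. By Hoeffding's inequality, the $i$-th child is invalid with probability at most
\[
\exp\Big(-\frac{2(\tau/K^2)^2}{\tau^2/K^5}\Big)=e^{-2K}.
\]
So some child is invalid with probability at most $Ke^{-2K}\le2^{-K}$.

At most $K^5$ items of $W$ in this call are large. One random partition puts them into distinct classes with probability at least $1/2$. So all $K$ partitions fail to do so with probability at most $2^{-K}$.

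At most $nK$ calls recurse. Also, two items reach the same call at depth $K$ with probability at most $n^2K^{-K}$. Hence, except with probability $(2nK+n^2)2^{-K}$, none of these bad events occurs. In that case all calls are valid, and by induction each returns the sum of its items from $W$.
\end{proof}

\begin{lemma}[Running Time]\label{lem:time}
Let $s=|\SSS(X,t)|$ and $\kappa=\min\{n^{1/3},s^{1/4}\}$. If $K\ge\log s+1$, then Algorithm~\ref{alg:sums} runs in expected time $\poly(K)\cdot\tO(n+s\kappa)$.
\end{lemma}
\begin{proof}
Fix all random partitions. For a call $v$ with items $X_v$ and target $t_v$, let $s_v=|\SSS(X_v,t_v)|\le s$. Suppose that $v$ recurses, so that $s_v\ge2$. Let $T_1,\dots,T_K$ be the true sets of subset sums of its children. The sumset of any $K-1$ of them lies in $\SSS(X_v,t_v)$. Lemma~\ref{lem:gmr} gives
\[
|T_1+\dots+T_K|\le s_v^{K/(K-1)}\le2s_v.
\]
Since $0\in Z_i\subseteq T_i$, this bounds every partial sumset formed while computing $Z$. Each of the $K^{11}$ calls to Theorem~\ref{thm:prefix} has one input of size at most $|X_v|+1$. Its other input and its output lie in $\SSS(X_v,t_v)$. So the work in $v$ itself is $\poly(K)\cdot\tO(|X_v|+s_v\kappa)$.

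By Lemma~\ref{lem:cd}, we have $\sum_{i\ne j}(|T_i|-1)\le s_v-1$ for every $j$. Summing over $j$ gives $\sum_i(|T_i|-1)\le\frac K{K-1}(s_v-1)$. On each of the $K+1$ levels of the recursion, it follows that
\[
\sum_v(s_v-1)\le\Big(\frac K{K-1}\Big)^Ks\le4s\qquad\text{and}\qquad\sum_v|X_v|\le n.
\]
The claim follows, since $s_v\le2(s_v-1)$ for every call that recurses.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We try the guesses $\hat s=2,4,8,\dots$ for $s$. For each guess set $K=\lceil c\log(n\hat s)\rceil$, where $c$ is a large constant, and run Algorithm~\ref{alg:sums} independently up to $K$ times. Abort a run once it exceeds twice the bound of Lemma~\ref{lem:time}, evaluated with $\hat s$ in place of $s$. Output the result of the first run that finishes with at most $\hat s$ sums.

If that result is wrong, it misses one of the $\min\{s,\hat s+1\}$ smallest elements of $\SSS(X,t)$. By Lemma~\ref{lem:correct}, the probability of this is at most $\sum_{\hat s}K(\hat s+1)\cdot3Kn^22^{-K}\le n^{-c/2}$.

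At the first guess with $\hat s\ge s$, each run finishes with probability at least $1/2$, by Markov's inequality. So with high probability we stop no later than this guess, which is at most $2s$. The time bound follows.
\end{proof}

\section{Unbounded Subset Sum}\label{sec:unbounded}
The following recursion is a variant of the one in~\cite{BFN25}.

\begin{proof}[Proof of Theorem~\ref{thm:unbounded}]
Fix $K=\lceil\log(t+1)\rceil+3$. We compute $\SSS^*(X,\tau)$ for an integer $\tau\le t$ as follows. Let $X_\tau$ be the set of items in $[1\ldots\tau]$, and return $\{0\}$ if it is empty. Otherwise recursively compute $Z_0=\SSS^*(X,\lfloor\tau/(K-1)\rfloor)$. Let $Z$ be the $K$-fold sumset of $Z_0$, restricted to $[0\ldots\tau]$. Then repeat $K^2$ times the update $Z\gets(Z+(X_\tau\cup\{0\}))\cap[0\ldots\tau]$, and return $Z$.

Every returned number lies in $\SSS^*(X,\tau)$. Conversely, take a sum of positive items that is at most $\tau$. At most $K^2$ of its terms exceed $\tau/K^2$, and the updates account for them. Group the other terms greedily, closing a part as soon as its sum reaches $\tau/K$. This gives at most $K$ parts, each of sum at most $\tau/K+\tau/K^2\le\tau/(K-1)$. So each part has its sum in $Z_0$.

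The $(K-1)$-fold sumset of $Z_0$ lies in $\SSS^*(X,\tau)$. By Lemma~\ref{lem:gmr}, the $K$-fold sumset has size at most $s^{K/(K-1)}\le2s$. The recursion has depth $O(\log t)$. The deterministic versions of Lemma~\ref{lem:conv} and Theorem~\ref{thm:prefix} now give the bound.
\end{proof}

\section{Limits of Coverings}\label{sec:lower}
We build hard instances from communication protocols. Let $G$ be a graph on $\{1,\dots,k\}$. In the \emph{order problem} of $G$, Alice holds a vertex $i$ and Bob holds a vertex $j$. They must accept if $i=j$, or if $i>j$ and $ij$ is an edge. They must reject if $i<j$. On other inputs any answer is allowed. Protocols use public coins, and their last bit is the answer.

\subsection{From Protocols to Instances}
\begin{lemma}\label{lem:protocol}
Fix $0<\eta<1/10$ and let $k$ be sufficiently large. Suppose that $G$ has no independent set larger than $\iota$, and that its order problem has a $\beta$-bit protocol with error at most $5^{-1/\eta}$. Then there is an instance $(A,B,t)$ with
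\[
k^3\le|A|\le4k^3,\qquad|A|^2\le|C|,\qquad\log t=O_\eta(4^\beta\log k),
\]
in which every covering costs at least $|C|\cdot k^{1-7\eta}/\iota$.
\end{lemma}
\begin{proof}
Let $r=2\lceil\log k\rceil$, and run the protocol $r$ times independently. On a fixed input, more than $\eta r$ runs err with probability at most $2^r5^{-r}<k^{-2}$. So we can fix the coins such that at most $\eta r$ runs err on every input.

The inputs accepted by run $\ell$ form a disjoint union of at most $2^\beta$ combinatorial rectangles. Hence there are vectors $u_i^\ell,v_j^\ell\in\{0,1\}^N$, with $N=2^\beta+2$, such that $\langle u_i^\ell,v_j^\ell\rangle$ is $1$ if the run accepts $(i,j)$ and $0$ otherwise. We use the two spare coordinates to make all these vectors nonzero.

\emph{The sets.} Put $R=2\lceil2N/\eta\rceil$, $d=rN$ and $M=(R+2)^d$. Then $M\le e^{\eta r/2}R^d\le2^{\eta r}R^d$. Write a vector in $\mathbb Z^d$ as $z=(z^1,\dots,z^r)$ with $z^\ell\in\mathbb Z^N$, and define
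\begin{align*}
A_i&=\{(\epsilon_1u_i^1,\dots,\epsilon_ru_i^r):\epsilon\in\{0,1\}^r\},\\
B_j&=\{b\in[0\ldots R-1]^d:\langle b^\ell,v_j^\ell\rangle\text{ is even for all }\ell\}.
\end{align*}
We have $|A_i|=2^r$ and $|B_j|=R^d/2^r$. Let $z=a+b$ with $a\in A_i$ and $b\in B_j$. If run $\ell$ accepts $(i,j)$, the parity of $\langle z^\ell,v_j^\ell\rangle$ equals $\epsilon_\ell$. If it rejects, this parity is even. This has two consequences:
\begin{enumerate}
\item[(i)] If $(i,j)$ must be accepted, each $z$ has at most $2^{\eta r}$ representations in $A_i+B_j$.
\item[(ii)] If $i<j$, then $|A_i+B_j|\le M2^{-(1-\eta)r}$.
\end{enumerate}

Identify vectors with integers in $[0,M)$ by reading them in base $R+2$. Adding $a$ and $b$ causes no carries. Put $p_i=2ki^2+i$. The differences $p_i-p_j$ with $i\ne j$ are distinct, since each determines first $i-j$ and then $i+j$. Define
\[
A=\bigcup_i(A_i+p_iM),\qquad B=\bigcup_j(B_j+(p_k-p_j)M),\qquad t=(p_k+1)M-1.
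\]
A pair from the $i$-th part of $A$ and the $j$-th part of $B$ is feasible exactly when $i\le j$. All pairs with $i=j$ have their sum in one interval of length $M$. Each $(i,j)$ with $i\ne j$ has its own such interval, disjoint from the others. By (i) and (ii),
\[
2^{-\eta r}R^d\le|C|\le M+k^2M2^{-(1-\eta)r}\le2\cdot2^{2\eta r}R^d.
\]
The stated bounds on $|A|$, $|C|$ and $t$ follow, using $R^d\ge2^{18r}$.

\emph{The cost.} Consider a member $(A',B')$ of a covering, and let $\sigma=|A'+B'|$. Let $x_i$ be the number of elements of $A'$ in the $i$-th part of $A$, and define $y_j$ likewise for $B'$. By (i),
\[
x_jy_j\le2^{\eta r}\sigma\ \text{ for every }j,\qquad\sum_{i>j,\ ij\in G}x_iy_j\le2^{\eta r}\sigma.
\]
Divide the vertices with $x_j>0$ into $r+1$ classes according to $\lfloor\log x_j\rfloor$. If $j$ has a neighbor $i>j$ in its class, then $x_jy_j\le2x_iy_j$. The remaining vertices of a class form an independent set. Therefore
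\[
\sum_jx_jy_j\le\big(2+(r+1)\iota\big)2^{\eta r}\sigma\le(r+3)\,\iota\,2^{\eta r}\sigma.
\]
There are $kR^d$ feasible pairs with $i=j$, and all must be covered. So the covering costs at least
\[
\frac{kR^d}{(r+3)\,\iota\,2^{\eta r}}\ge\frac{k\,|C|}{2(r+3)\,\iota\,2^{3\eta r}}\ge\frac{k^{1-7\eta}}{\iota}\,|C|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
Let $G$ be the complete graph, so that $\iota=1$. Its order problem is Greater-Than. For every constant error probability, this has a protocol with $O(\log\log k)$ bits~\cite{Nisan93}. Lemma~\ref{lem:protocol} gives $\log t\le\polylog k$ and cost at least $|C|k^{1-7\eta}$. Since $|A|\le4k^3$, it suffices to take $\eta$ small enough.
\end{proof}

\subsection{A Constant-Cost Protocol}
For part (b) we need a protocol with $O(1)$ bits. We obtain one by replacing the complete graph with a graph whose edges carry an algebraic certificate that $i>j$. The certificate is checked with algebraic-geometry codes, a way of saving communication also used by Rubinstein~\cite{Rubinstein18}.

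\begin{lemma}\label{lem:graph}
There are a constant $\gamma>0$ and graphs on arbitrarily many vertices $k$ that have no independent set larger than $k^{1-\gamma}$ and whose order problem has, for every $\theta>0$, a protocol with error $\theta$ and $O_\theta(1)$ bits.
\end{lemma}
\begin{proof}
Serre~\cite{Serre20} proved that there is an absolute constant $c_0>0$ such that, over every $\FF_q$, there are function fields of arbitrarily large genus $g$ with at least $c_0g\log q$ rational places. Fix a large prime $q\equiv3\pmod4$, and take such a field with more than $40g$ rational places. Note that $-1$ is not a square in $\FF_q$.

Fix a rational place $P$, and consider the functions with no pole other than $P$. Let $\deg f$ be the pole order of $f$ at $P$. Let $\lc(f)\in\FF_q$ be its leading coefficient with respect to a fixed local parameter. Under multiplication, degrees add and leading coefficients multiply. Let $\LL(D)$ be the space of these functions with degree at most $D$. We use three standard facts~\cite{Stichtenoth09}:
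\begin{itemize}
\item The space $\LL(D)$ has dimension at most $D+1$.
\item A nonzero element of $\LL(D)$ vanishes at no more than $D$ rational places.
\item For each $j\ge2g$ there is a function $e_j$ with $\deg e_j=j$ and $\lc(e_j)=1$.
\end{itemize}

\emph{The graph.} Let $\mathcal I$ consist of the $2^g$ functions $\sum_{j=6g}^{7g-1}\epsilon_je_{2j}$ with $\epsilon_j\in\{0,1\}$. Distinct $f,f'\in\mathcal I$ have $\lc(f-f')=\pm1$. Order $\mathcal I$ lexicographically, so that $f>f'$ exactly when $\lc(f-f')=1$. The vertex set is $\mathcal I\times\Omega$, where $\Omega=\LL(3g)\times\LL(10g)\times\LL(12g)$. Number the vertices in increasing order of the first coordinate, breaking ties arbitrarily.

For vertices $i$ and $j$, let $(\delta,u,v,w)$ be the coordinatewise difference of vertex $i$ and vertex $j$. Write $i\to j$ if
\begin{equation}\label{eq:arc}
\deg v\ge8g\qquad\text{and}\qquad\delta u^2=v^2+uw.
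\end{equation}
These pairs are the edges. If $i\to j$, then $\deg(uw)\le15g<\deg(v^2)$. So $\delta$ and $u$ are nonzero and $\lc(\delta)\lc(u)^2=\lc(v)^2$. Thus $\lc(\delta)$ is a square, which forces $\lc(\delta)=1$ and $i>j$.

\emph{The protocol.} It suffices to decide whether $i=j$ or $i\to j$. The conditions $i=j$ and $v\in\LL(8g-1)$ are equality tests, which take $O_\theta(1)$ bits with public coins. The function $\delta u^2-v^2-uw$ lies in $\LL(20g)$. If it is nonzero, it vanishes at no more than half of the rational places other than $P$. Alice sends the values of her four functions at $O_\theta(1)$ random such places, and Bob checks the identity there. This takes $O_\theta(1)$ bits, since $q$ is constant.

\emph{Independent sets.} Let $f>f'$ and $\delta=f-f'$. Then $\deg\delta=2D$ with $6g\le D<7g$. We construct $\pi$ with $\deg\pi=D$ and $\deg(\delta-\pi^2)<9g$. Start with $\pi=e_D$. While $\delta-\pi^2$ has degree $D+j$ with $j\ge2g$, add $\frac12\lc(\delta-\pi^2)\,e_j$ to $\pi$. Since $j<D$, each step lowers this degree.

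Now consider the subspace
\[
H=\{(u,\ u\pi,\ u(\delta-\pi^2)):u\in\operatorname{span}(e_{2g},\dots,e_{3g-1})\}\subseteq\Omega.
\]
It has $q^g$ elements, and each nonzero one satisfies~\eqref{eq:arc} together with $\delta$.

Let $J$ be an independent set, and put $J_f=\{\omega\in\Omega:(f,\omega)\in J\}$. Two distinct elements of $J_f\cap J_{f'}$ in the same coset of $H$ would give an edge. So $|J_f\cap J_{f'}|\le|\Omega|/q^g$, and
\[
|J|=\sum_f|J_f|\le|\Omega|+\sum_{f>f'}|J_f\cap J_{f'}|\le(1+4^gq^{-g})|\Omega|\le2|\Omega|.
\]
The number of vertices is $k=2^g|\Omega|\le2^gq^{25g+3}$. Hence $|J|\le k/2^{g-1}\le k^{1-\gamma}$ for a constant $\gamma>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
Apply Lemma~\ref{lem:protocol} to the graphs of Lemma~\ref{lem:graph}, with $\eta=\gamma/14$. Since $\beta=O(1)$, we have $k\le|C|\le t+1\le\poly(k)$. Every covering costs at least $|C|k^{\gamma/2}\ge|C|^{1+c}$, for a constant $c>0$.
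\end{proof}

These instances also occur within Subset Sum. Put $T=t+1$, and take the items $(2T+A)\cup(3T+B)$ with target $5T+t$. No three items fit, and no two items from the second part fit. So there are at most $1+|A|+|B|+|A|^2+|C|\le5|C|$ subset sums. Covering the feasible pairs of items by sumsets therefore already costs $s^{1+\Omega(1)}$. The bound does not apply to algorithms that skip feasible pairs, or that obtain sums by other means, such as algebraic cancellation.

\end{document}
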